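\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\TT}{\mathbb T}
\newcommand{\PM}{\mathbf P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\Ro}{\cR^{\circ}}
\newcommand{\Rt}{\widetilde{\cR}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\CL}{C_\Lambda}
\newcommand{\ord}{\operatorname{ord}}

\title[Dual varieties in characteristic $2$]{Singularities in codimension one of dual varieties in characteristic $2$}
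\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the singular branches in codimension one of the dual variety of an even-dimensional smooth projective variety in characteristic $2$, assuming only that the hyperplane sections generate $2$-jets. Except for the quadratic Veronese variety, their type is given by a single power $q\ge 2$ of $2$, and every such power occurs. For the embedding by the $d$-th power of a very ample line bundle, $d\ge2$, we find and count all singular points of a general plane section of the dual variety.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The base field $k$ is algebraically closed. Except in the account of earlier work, its characteristic is $2$.

Consider a smooth projective variety $X$ of dimension $n>0$, a line bundle $\cL$ on $X$, and a subspace $M\subset H^0(X,\cL)$ of dimension $m+1$. Write $\PM\cong\PP^m$ for the space of lines in $M$, and $D_{[f]}$ for the divisor of $f\in M\setminus\{0\}$. We say that $M$ is \emph{$j$-jet spanned} if $M\to\cL_p/\mm_p^{j+1}\cL_p$ is surjective for every $p\in X$. We always assume this for $j=1$. Then
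$$
\cC:=\{\,(p,[f])\in X\times\PM \mid D_{[f]}\text{ is singular at }p\,\}
$$
is a projective bundle over $X$ of total dimension $m-1$. The image $X^\vee$ of the projection $\pi_2:\cC\to\PM$ is the \emph{discriminant variety} of $M$. When $|M|$ is very ample, it is the \emph{dual variety} of $X$.

\medskip
In positive characteristic $\pi_2$ may be inseparable, as Wallace~\cite{Wallace} observed; see~\cite{HK,Kleiman} for the resulting theory of reflexivity. Katz~\cite[Th\'eor\`eme~2.5]{Katz} showed that $\pi_2$ is generically unramified for the complete systems $|\cA^{\otimes d}|$ with $\cA$ very ample and $d\ge2$, unless the characteristic is $2$ and $n$ is odd. Even in this range the singularities of $X^\vee$ depend on the characteristic. Shimada~\cite{Sh3} found that, for sufficiently ample systems in characteristic $3$, the cusps of a general plane section of $X^\vee$ are replaced by points of type $E_6$. Related work concerns the multiplicities of discriminants~\cite{Eriksson}, second-order singularities of general maps~\cite{Braune}, and the duals of some non-reflexive plane curves~\cite{Komeda}.

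The closest earlier work is Shimada's paper~\cite{Sh2} on the case of characteristic $2$ and \emph{even $n$, which we assume from now on}. The Hessian is then alternating, and its Pfaffian defines a subscheme $\cR\subset\cC$ whose support is the ramification locus of $\pi_2$. Let $\varpi_2:\cR\to\PM$ be the projection, and put $\CL:=\pi_2^{-1}(\Lambda)$ for a plane $\Lambda\subset\PM$. Suppose that $M$ is $4$-jet spanned, that $P\in\cR$ is general, and that $\Lambda$ is a general plane through $\pi_2(P)$. Shimada proved that the fibres of $\pi_2$ and $\varpi_2$ have local ring $k[[x,y]]/(x^2,y^2)$ at $P$, that the completion of $\pi_2$ factors through a certain singular scheme $\Gamma_{m-1}$, and that $\CL$ has an ordinary cusp at $P$. He also showed that, expanded in a parameter $t$ on the normalization of $\CL$, the coordinates of $\Lambda$ contain none of $t,t^2,t^3,t^5$. These facts do not determine the singularity of $X^\vee$, and the hypothesis does not cover $d=2,3$ in the range of Katz.

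\medskip
We determine the singularity for all $2$-jet spanned systems. In this generality an infinite series of new types appears. For an even integer $q\ge2$, a hypersurface singularity is \emph{of type $A_q$} if it has the formal equation
$$
z_1z_2+\dots+z_{n-3}z_{n-2}+y^2+x^{q+1}=0.
$$
A plane branch is \emph{of type $\Theta_q$} if its multiplicity sequence is $(2q,2,\dots,2)$, with $2$ repeated $3q/2$ times. Such a branch has the semigroup
$$
\langle\, 2q,\ 2q+2,\ (q+1)(2q+1)\,\rangle
$$
and the $\delta$-invariant $2q^2+q/2$ (Lemma~\ref{lem:branch}). For $q=2$ these are $\langle4,6,15\rangle$ and $9$.

\begin{theorem}\label{thm:local}
Suppose that $M$ is $2$-jet spanned and that $(X,\cL)\not\cong(\PP^n,\cO(2))$. Then $\cR$ is an irreducible divisor of $\cC$, and there is a power $q\ge2$ of $2$ with the following properties. Let $P=(p,[f])$ be a general point of $\cR$, and let $\Lambda$ be a general plane through $[f]$.
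\begin{itemize}
\item[(I)] The singularity of $D_{[f]}$ at $p$ is of type $A_q$. The fibres of $\pi_2$ and $\varpi_2$ have local ring $k[[x,y]]/(x^q,y^2)$ at $P$, and the inseparable degree of $\varpi_2$ over its image is $2q$.
\item[(II)] The image of the completion of $\pi_2$ at $P$ is a hypersurface of multiplicity $2q$. If $q=2$, this completion is isomorphic to the product of
$$
(x,y,u)\longmapsto(s_1,s_2,s_3,s_4)=(ux,\ u,\ x^2+uy,\ y^2+uxy)
$$
with the identity map of a smooth germ, and its image is defined by
\begin{equation}\label{eq:Delta}
s_1^4+s_1^3s_2^3+s_2^4s_3^2+s_1s_2^5s_3+s_2^6s_4=0.
\end{equation}
\item[(III)] The curve $\CL$ is formally isomorphic at $P$ to $y^2+x^{q+1}=0$.
\item[(IV)] This germ is mapped birationally onto a branch of type $\Theta_q$ in $\Lambda$.
\end{itemize}
\end{theorem}

We call $q$ the \emph{index} of $M$. For a smooth non-linear $X\subset\PP^r$, let $\varepsilon(X)$ be the least multiplicity, at a general point $p$, of a hyperplane section that is singular at $p$.

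\begin{theorem}\label{thm:index}
Let $M$ be $2$-jet spanned.
\begin{itemize}
\item[(1)] If some member of $|M|$ has a point of multiplicity exactly $3$, then $q=2$. In particular, $q=2$ if $M$ is $3$-jet spanned.
\item[(2)] If $M$ is cut out by the quadrics on a non-linear $X\subset\PP^r$, then $q=\varepsilon(X)$.
\item[(3)] For the system $|\cO_X(2)|$ on the Fermat hypersurface of degree $2^\nu+1$ in $\PP^{n+1}$, $\nu\ge1$, we have $q=2^\nu$.
\end{itemize}
\end{theorem}

Thus the conclusions of~\cite{Sh2} on the fibres and on $\CL$ hold for $3$-jet spanned systems, and fail for $2$-jet spanned ones in every even dimension. Some hypothesis beyond very ampleness is needed in Theorem~\ref{thm:local}, since $\cR=\cC$ for the hyperplane sections of the hypersurfaces in (3); see~\cite[\S6]{Sh2}.

In the whole range of Katz, we obtain a complete description of a general plane section.

\begin{theorem}\label{thm:global}
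Let $X\subset\PP^r$, let $\cL=\cO_X(d)$ with $d\ge2$, and suppose that $M$ contains the restrictions of all forms of degree $d$. If $d=2$, suppose that $X$ is not a linear subspace. Then, for a general plane $\Lambda\subset\PM$, the curve $X^\vee\cap\Lambda$ is integral, and its singular points are ordinary nodes and unibranched points of type $\Theta_q$. If $d\ge3$, then $q=2$.
\end{theorem}

The numbers of both kinds of points are given in Theorem~\ref{thm:plucker}. Two natural strengthenings turn out to be false. Theorem~\ref{thm:global} does not extend to all very ample $j$-jet spanned systems, however large $j$ is (Example~\ref{ex:abelian}). The type $\Theta_q$ cannot be refined to a single analytic type, because for $q=2$ the isomorphism class of the branch varies with $\Lambda$ (Remark~\ref{rem:modulus}). For $q\ge4$ we do not give an analytic normal form of $\pi_2$.

Once the singularity is known to be of type $A_2$, the normal form in (II) follows from the standard theory of versal deformations, and~\eqref{eq:Delta} is the classical discriminant of a Weierstrass equation~\cite{Tate}. The main work is to identify the general singularity when cubic terms are not available, and to show that it is isolated except in the Veronese case. The appearance of a power of the characteristic is analogous to the theorem of Hefez and Kleiman~\cite{HK} on the generic order of contact.

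\medskip
The plan is as follows. Sections~\ref{sec:prelim} and~\ref{sec:double} contain lemmas on power series. In \S\ref{sec:disc} we construct a local model of $\cR$. The three theorems are proved in \S\ref{sec:main}, and the singular points are counted in \S\ref{sec:plucker}.

\bigskip
\noindent{\bf Notation and Terminology.}
\begin{itemize}
\item[(1)] Points are closed points, and $\widehat\cO$ denotes a completed local ring.
\item[(2)] For a function $a$ of $x$ and other variables, $a^{(i)}$ is the $i$-th Hasse derivative with respect to $x$, that is, the $i$-th Taylor coefficient. We put $a':=a^{(1)}$. Note that $(a')'=0$.
\item[(3)] We put $z=(z_1,\dots,z_{n-2})$ and $Q_0:=z_1z_2+\dots+z_{n-3}z_{n-2}$. If $n=2$, there are no variables $z_i$ and $Q_0=0$.
\item[(4)] Two power series over a complete local ring $S$ are \emph{equivalent}, written $\sim$, if they differ by an $S$-automorphism and multiplication by a unit. If $F\sim G$ are series in $(x,y)$, then $Q_0+F\sim Q_0+G$, as one sees by rescaling $z_2,z_4,\dots$.
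\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Quadratic forms}
Let $Q$ be a quadratic form in $n$ variables, and let $K$ be the kernel of its polar form, which is alternating. The forms with $K\ne0$ make up the Pfaffian hypersurface, which is reduced and irreducible. The restriction $Q|_K$ is the square of a linear form. We say that $Q$ has \emph{corank one} if $\dim K=2$ and $Q|_K\neq0$. Equivalently, $Q=Q_0+y^2$ in suitable coordinates $(z,x,y)$. The line on which $Q|_K$ vanishes, namely the $x$-axis, is the \emph{vertex} of $Q$.

\begin{lemma}\label{lem:corank}
The forms of corank one are an open subset of the Pfaffian hypersurface, whose complement has codimension at least $2$ in that hypersurface.
\end{lemma}

\begin{proof}
The condition $\dim K\ge4$ is closed and has codimension $6$ in the space of all forms. Among the forms with a given polar form with $\dim K=2$, the condition $Q|_K=0$ has codimension $2$.
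\end{proof}

\subsection{The splitting lemma}
The following is standard; compare~\cite{Braune,Greuel}.

\begin{lemma}\label{lem:split}
Let $B$ be a complete noetherian local $k$-algebra with residue field $k$, and let $\Phi\in B[[z]]$. Suppose that $\Phi \bmod \mm_B$ has no terms of degree $\le1$, and that its quadratic part has a non-degenerate polar form. Then the equations $\partial\Phi/\partial z_i=0$ have a unique solution $z=\zeta$ with entries in $\mm_B$, and some $B$-automorphism takes $\Phi$ to $Q_0+\Phi(\zeta)$.
\end{lemma}

\begin{proof}
The implicit function theorem gives $\zeta$. After translation by $\zeta$, the series $\Phi-\Phi(\zeta)$ begins in degree $2$. Its quadratic part is isomorphic to $Q_0$ over $k$, hence over $B$ by Hensel's lemma. The partial derivatives of $Q_0$ are the variables $z_i$, so the higher terms can be removed one degree at a time.
\end{proof}

\subsection{Plane branches}
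Let $q\ge2$ be even. A plane branch is of type $\Theta_q$ exactly when it has multiplicity $2q$ and its blow-up has semigroup $\langle2,3q+1\rangle$. The next lemma is an instance of Ap\'ery's description~\cite{Apery} of the effect of a blow-up on the semigroup.

\begin{lemma}\label{lem:branch}
Let $\eta,\xi\in k[[t]]$ have orders $2q$ and $2$, and suppose that the subring $O_1=k[[\eta,\xi]]$ has semigroup $\langle2,3q+1\rangle$. Then $O_0=k[[\eta,\eta\xi]]$ has semigroup $\langle2q,2q+2,(q+1)(2q+1)\rangle$, and $\dim_k k[[t]]/O_0=2q^2+q/2$.
\end{lemma}

\begin{proof}
The rings $O_0$ and $O_1$ have the fraction field $k((t))$, which has degree $2q$ over $k((\eta))$. They are therefore free over $k[[\eta]]$, with bases $(\eta\xi)^i$ and $\xi^i$ for $0\le i<2q$. Hence $\dim O_1/O_0=q(2q-1)$. Since $\dim k[[t]]/O_1=3q/2$, the last assertion follows.

The monomials $\eta^j\xi^i$ with $i<q$ realize all even orders, and $\xi^q$ is not in $\sum_{i<q}k[[\eta]]\xi^i$. Subtracting such monomials from $\xi^q$, we therefore reach an element $\phi$ of odd order that is a monic polynomial of degree $q$ in $\xi$. The elements $\xi^i$ and $\phi\xi^i$ $(i<q)$ form a basis of $O_1$, and their orders are distinct modulo $2q$. Thus $\ord\phi$ is the least odd order in $O_1$, namely $3q+1$. In the same way, $(\eta\xi)^i$ and $\eta^q\phi\cdot(\eta\xi)^i$ $(i<q)$ form a basis of $O_0$ whose orders are distinct modulo $2q$. So the semigroup of $O_0$ is generated by $2q$, $2q+2$ and $\ord(\eta^q\phi)=2q^2+3q+1$.
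\end{proof}

\section{Double points in characteristic $2$}\label{sec:double}

Our type $A_q$ is the type $A_q^0$ of Greuel and Kr\"oning~\cite{GK}. We need two ways of recognizing it. In both lemmas $q\ge2$ is even.

\begin{lemma}\label{lem:Aq}
If $(h,y)$ is a system of parameters of $k[[x,y]]$ generating the maximal ideal, then $y^2+x^qh\sim y^2+x^{q+1}$.
\end{lemma}

\begin{proof}
Write $x=u_1h+u_2y$, where $u_1$ is a unit. As $q$ is even, $x^q=u_1^qh^q+y^2g$ for some $g$. Hence $y^2+x^qh=(1+gh)(y^2+uh^{q+1})$ with $u$ a unit. Since $q+1$ is odd, we can take $u^{1/(q+1)}h$ as a new coordinate.
\end{proof}

\begin{lemma}\label{lem:crit}
Let $F=y^2+ay+b$, where $a=\sum a_ix^i$ and $b=\sum b_ix^i$ lie in $k[[x]]$ and $b_0=0$.
\begin{itemize}
\item[(1)] If $x^q$ divides $a$ and $b'$, and $b_{q+1}^2\ne a_q^2b_2$, then $F\sim y^2+x^{q+1}$.
\item[(2)] If $a=b'=0$, then $F\sim y^2$.
\end{itemize}
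\end{lemma}

\begin{proof}
Write $b=g^2+xb'$ with $g=\sqrt{b_2}\,x+\cdots$, and put $y_1=y+g$. Then
$$
F=y_1^2+a(y_1+g)+xb',
$$
which proves (2). In case (1) we get $F=y_1^2+x^qh$, where $h$ vanishes at the origin and its restriction to $y_1=0$ has linear term $(a_q\sqrt{b_2}+b_{q+1})x\ne0$. Now apply Lemma~\ref{lem:Aq}.
\end{proof}

\section{The discriminant variety}\label{sec:disc}

\subsection{The schemes $\cC$ and $\cR$}
We recall the construction from~\cite[\S\S5--6]{Sh2}. Let $\cJ$ be the bundle of $1$-jets of $\cL$, an extension of $\cL$ by $\Omega_X\otimes\cL$. Then $\cC$ is the zero scheme of the tautological section of $\cJ\boxtimes\cO_{\PM}(1)$. For $P=(p,[f])\in\cC$, let $Q_P$ be the quadratic part of $f$ at $p$. The Pfaffians of the polar forms of the $Q_P$ give a section on $\cC$ of
\begin{equation}\label{eq:pf}
\omega_X\otimes(\cL\boxtimes\cO_\PM(1))^{\otimes n/2},
\end{equation}
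and $\cR$ is its zero scheme.

Let $\Phi$ be a local equation of the universal divisor in $X\times\PM$. The ideal of $\cC$ is generated by $\Phi$ and its partial derivatives along $X$. That of $\cR$ is obtained by adding the Pfaffian of the matrix of second derivatives. Both ideals are compatible with equivalences of $\Phi$ over $\PM$. In particular, if
\begin{equation}\label{eq:model}
\Phi\sim Q_0+y^2+ay+b,
\end{equation}
where $a$ and $b$ depend only on $x$ and on the point of $\PM$, then the equations are $z=0$ together with
\begin{equation}\label{eq:CR}
\cC:\ a=a'y+b'=y^2+b=0,\qquad\qquad \cR:\ a=a'=b'=y^2+b=0.
\end{equation}

We identify $T_{[f]}\PM$ with $M/kf$, and put $H_p:=\{g\in M\mid g(p)=0\}/kf$. Differentiating the equations of $\cC$ shows that the kernel of $d_P\pi_2$ is the kernel of the polar form of $Q_P$, and that its image lies in $H_p$. So $\pi_2$ is unramified at each $P\notin\cR$, and there the image of $d_P\pi_2$ equals $H_p$.

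\emph{For the rest of this section, $M$ is $2$-jet spanned.} Put
$$
\Ro:=\{P\in\cR\mid Q_P\text{ has corank one}\}.
$$

\begin{proposition}\label{prop:R}
The scheme $\cR$ is a reduced irreducible divisor of $\cC$. The set $\Ro$ is open in it, and $\dim(\cR\setminus\Ro)\le m-4$. Every tangent direction at every point of $X$ is the vertex of $Q_P$ for some $P\in\Ro$.
\end{proposition}

\begin{proof}
Taking quadratic parts is a surjection from the vector bundle underlying $\cC$ onto $S^2\Omega_X\otimes\cL$. Apply Lemma~\ref{lem:corank}.
\end{proof}

\subsection{A local model}
Let $P=(p,[f])\in\Ro$. Choose local coordinates $(z,x,y)$ on $X$ at $p$ with $Q_P=Q_0+y^2$. Let $\Sigma$ be the subscheme defined near $P$ by $\partial\Phi/\partial z_i=0$ $(1\le i\le n-2)$. After shrinking, $\Sigma$ is \'etale over $\Aff^2\times\PM$ by means of $(x,y)$. Let $\Sigma_0$ be its fibre over $[f]$. The $z_i$ have order $\ge2$ on $\Sigma_0$, so
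\begin{equation}\label{eq:y2}
f|_{\Sigma_0}\equiv y^2 \mod (x,y)^3.
\end{equation}

\begin{proposition}\label{prop:model}
There are an \'etale neighbourhood $(U,o)$ of $(0,[f])$ in $\Aff^1\times\PM$, where $x$ is the coordinate of $\Aff^1$, and functions $a,b$ on $U$, with the following properties. Put
$$
Z:=\{a=a'=b'=0\}\subset U,\qquad \Rt:=\{y^2=b\}\subset\Aff^1\times Z.
$$
\begin{itemize}
\item[(1)] The scheme $\Rt$ is an \'etale neighbourhood of $P$ in $\cR$, compatibly with the maps to $\PM$. At each of its points, \eqref{eq:model} holds in the completion.
\item[(2)] The differentials of $a,a',b',b,b^{(2)}$ at $o$ are linearly independent on $T_{[f]}\PM$, and the kernel of $db$ on $T_{[f]}\PM$ is $H_p$.
\end{itemize}
In particular, $Z$ and $\cR$ are smooth of dimension $m-2$ at $o$ and $P$.
\end{proposition}

\begin{proof}
Let $Y\subset\Sigma$ be the divisor $\Phi|_\Sigma=0$; it contains $\cC$ near $P$. By~\eqref{eq:y2}, the map $Y\to\Aff^1\times\PM$ is quasi-finite and flat near $P$, with fibre $k[y]/(y^2)$ at $P$. After a suitable \'etale base change $U$, an open neighbourhood of $P$ in $Y$ becomes finite flat of degree $2$ over $U$ \cite[18.12.1]{EGA}, with basis $1,y$. It is then defined in $\Aff^1\times U$ by $F:=y^2+ay+b=0$. In the completion at each of its points, $\Phi|_\Sigma=uF$ with $u$ a unit. Lemma~\ref{lem:split} and~\eqref{eq:CR} give (1).

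Differentiate $\Phi|_\Sigma=uF$ at $[f]$ in the direction of $g\in M$, and denote this derivative by a dot. The $z$-derivatives of $\Phi$ vanish on $\Sigma$, so the derivative of the left side is $g|_{\Sigma_0}$. By~\eqref{eq:y2} we obtain
$$
g|_{\Sigma_0}\equiv u\,(\dot a\,y+\dot b) \mod (y^2)+(x,y)^3.
$$
The quotient of $k[[x,y]]$ by this ideal has the basis $y,xy,x,1,x^2$. The coefficients of $\dot ay+\dot b$ in this basis are the values of $da,da',db',db,db^{(2)}$ on $g$. As $M$ is $2$-jet spanned, these values can be prescribed arbitrarily. The constant term vanishes exactly when $g(p)=0$. This proves (2).
\end{proof}

Take a point $P_1$ of $\Rt$, and consider the completion there of the fibre of $U\to\PM$. In this ring of power series in one variable, the ideal $(a,a',b')$ is proper and stable under $d/dx$. Its colength $e(P_1)$ is therefore an even number $\ge2$, or $\infty$. By~\eqref{eq:CR}, the fibre of $\varpi_2$ has length $2e(P_1)$ at $P_1$, and its tangent space is the two-dimensional kernel of the polar form. In particular, $e$ is an intrinsic, upper semicontinuous function on $\Ro$. Since the restriction of $f|_{\Sigma_0}$ to $y=0$ is a unit times $b(x,[f])$, we also have:
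\begin{equation}\label{eq:bound}
\text{if $f|_{\Sigma_0}(x,0)$ has odd order $j+1$, then $e(P)\le j$.}
\end{equation}

\begin{definition}
The \emph{index} $q\in\{2,4,6,\dots,\infty\}$ of $M$ is the minimum of $e$ on $\Ro$. It is attained on a dense open set.
\end{definition}

\section{Main results}\label{sec:main}

\subsection{The general point of $\cR$}
In this subsection and the next, $M$ is $2$-jet spanned.

\begin{theorem}\label{thm:generic}
If $q<\infty$, then $q$ is a power of $2$, the inseparable degree of $\varpi_2$ is $2q$, and $D_{[f]}$ is of type $A_q$ at $p$ for general $(p,[f])\in\cR$.
\end{theorem}

\begin{proof}
The map $\varpi_2$ is generically finite onto its image. The length $2q$ of the fibre at a general point is therefore its inseparable degree, which is a power of $2$.

Choose $P$ with $e(P)=q$. Shrink the local model so that $\Rt$ and $Z$ are smooth and connected, and $e=q$ on all of $\Rt$. At each point of $Z$, the Taylor expansions of $a$ and $b'$ in $x$ then have order $\ge q$, and
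\begin{equation}\label{eq:nonzero}
\bigl(a^{(q)},\ a^{(q+1)},\ b^{(q+1)}\bigr)\ne(0,0,0).
\end{equation}
Consider the following functions on $\Rt$:
$$
w:=b^{(2)}+a^{(2)}y,\qquad v:=b^{(q+1)}+a^{(q+1)}y.
$$
If we move the origin of $(x,y)$ to a point $P_1\in\Rt$, then $b$ is replaced by $b+y(P_1)a+y(P_1)^2$. The new coefficients of $1$, $x^2$ and $x^{q+1}$ are $0$, $w(P_1)$ and $v(P_1)$. By Lemma~\ref{lem:crit}, the singularity at $P_1$ is of type $A_q$ whenever $v^2\ne(a^{(q)})^2w$ at $P_1$.

It remains to show that $v^2=(a^{(q)})^2w$ does not hold identically. By Proposition~\ref{prop:model}(2), some vector in $T_{[f]}\PM$ is killed by $da,da',db',db$ but not by $db^{(2)}$. With $dx=dy=0$, it defines a tangent vector to $\Rt$ at $P$. Since $y(P)=0$, this vector is not killed by $dw$. Hence $w$ is not a square in the function field $k(\Rt)$. The identity would therefore force $a^{(q)}=0$ and $v=0$ on $\Rt$. But $1,y$ is a basis of $k(\Rt)$ over $k(Z)$, so $v=0$ gives $a^{(q+1)}=b^{(q+1)}=0$ on $Z$. This contradicts~\eqref{eq:nonzero}.
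\end{proof}

\subsection{The quadratic Veronese variety}

\begin{theorem}\label{thm:veronese}
We have $q=\infty$ if and only if $(X,\cL)\cong(\PP^n,\cO(2))$.
\end{theorem}

\begin{proof}
A quadric in $\PP^n$ whose quadratic part at a singular point has corank one is singular along a line. This proves the ``if'' part.

Suppose that $q=\infty$. The fibres of $\varpi_2$ have dimension $1$ at all points of $\Ro$, so $\cR':=\varpi_2(\cR)$ has dimension $m-3$. By Proposition~\ref{prop:R}, a general $[f]\in\cR'$ is a smooth point of $\cR'$ whose fibre lies in $\Ro$. Let $\Gamma\subset X$ be a connected component of this fibre, with the reduced structure. By Lemma~\ref{lem:crit}(2), at every point of $\Gamma$ we have $f\sim Q_0+y^2$, and $\Gamma$ is the $x$-axis. So $\Gamma$ is a smooth projective curve, tangent everywhere to the vertex of the quadratic part of $f$.

Let $\gamma$ be the genus of $\Gamma$, and put $\ell:=\cL\cdot\Gamma$ and $c:=K_X\cdot\Gamma$. The map defined by $|M|$ is unramified, hence finite. So $\cL$ is ample and $\ell>0$. Let $\cK\subset T_X|_\Gamma$ be the kernel of the polar form; it has rank $2$ and contains $T_\Gamma$. We compute its degree in three ways.

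First, $T_X|_\Gamma/\cK$ carries a non-degenerate alternating form with values in $\cL|_\Gamma$. Hence
\begin{equation}\label{eq:K1}
\deg\cK=-c-(n-2)\ell/2.
\end{equation}
Second, the quadratic form gives an isomorphism $(\cK/T_\Gamma)^{\otimes2}\cong\cL|_\Gamma$. Hence
\begin{equation}\label{eq:K2}
\deg\cK=2-2\gamma+\ell/2.
\end{equation}
Third, since $f$ vanishes on $\Gamma$, evaluation of sections gives a complex
$$
0\to\cK\to T_{\cR}|_\Gamma\xrightarrow{\ d\varpi_2\ }T_{[f]}\cR'\otimes\cO_\Gamma\to\cL|_\Gamma\to0 .
$$
It is exact on every fibre. Indeed, $\cK$ is the kernel of $d\varpi_2$. In the local model at a point $p\in\Gamma$, the smooth scheme $Z$ maps into $\cR'$. By Proposition~\ref{prop:model}(2), the image of $T_oZ$ in $T_{[f]}\cR'$ is not contained in $H_p$, so the last map is surjective. The ranks are $2$, $m-2$, $m-3$, $1$, which gives exactness at the remaining place. Thus $\deg T_\cR|_\Gamma=\deg\cK-\ell$.

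The normal bundle of $\cC$ in $X\times\PM$ has degree $\deg\cJ|_\Gamma=c+(n+1)\ell$ on $\Gamma$. By~\eqref{eq:pf}, that of $\cR$ in $\cC$ has degree $c+n\ell/2$. Therefore $\deg T_\cR|_\Gamma=-3c-(3n/2+1)\ell$, and
\begin{equation}\label{eq:K3}
\deg\cK=-3c-3n\ell/2.
\end{equation}
From~\eqref{eq:K1} and~\eqref{eq:K3} we get $-2c=(n+1)\ell$ and $\deg\cK=3\ell/2$. Then~\eqref{eq:K2} gives $\ell=2-2\gamma$. As $\ell>0$, we conclude that $\ell=2$.

By Proposition~\ref{prop:R}, for a general $p\in X$ and a general direction at $p$, some such curve $\Gamma$ passes through $p$ in that direction. Suppose that a non-zero $g\in M$ vanishes to order $\ge3$ at $p$. Since $\ell=2$, it vanishes on all these curves. Its leading form then vanishes in a general direction, which is absurd. Hence $M\to\cL_p/\mm_p^3\cL_p$ is bijective, and the surjection from $M\otimes\cO_X$ onto the bundle of $2$-jets of $\cL$ is an isomorphism.

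We finish by using Mori's theorem, as in~\cite{FKPT}. Let $\mathrm{Fr}$ be the absolute Frobenius morphism. The bundle of $2$-jets has the subbundle $\mathrm{Fr}^*\Omega_X\otimes\cL\subset S^2\Omega_X\otimes\cL$ of squares. Dualizing, we see that $\mathrm{Fr}^*T_X$ is a quotient of a direct sum of copies of $\cL$. So $\mathrm{Fr}^*T_X$ is ample, and hence so is $T_X$. A smooth projective variety with ample tangent bundle is a projective space, in any characteristic~\cite{Mori}. Finally $\cL\cdot\Gamma=2$, and $\cO(1)$ is not $2$-jet spanned, so $\cL=\cO(2)$.
\end{proof}

\subsection{A normal form theorem}\label{subsec:normal}
The results of this subsection and the next need no positivity beyond $1$-jet spannedness. We fix an even $q\ge2$ and a point $P=(p,[f])$ such that
\begin{equation}\label{eq:hyp}
\text{$\cR$ is smooth of dimension $m-2$ at $P$, and $D_{[f]}$ is of type $A_q$ at $p$.}
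\end{equation}
Put $S:=\widehat\cO_{\PM,[f]}$. Choose formal coordinates and a trivialization of $\cL$ with $f=Q_0+y^2+x^{q+1}$. By Lemma~\ref{lem:split} and the Weierstrass preparation theorem, \eqref{eq:model} holds with
\begin{equation}\label{eq:ab}
a=s_1+s_2x+x^2\tilde a,\qquad b=x^{q+1}+s_4+s_3x+x^2\tilde b,
\end{equation}
where $s_i\in\mm_S$ and $\tilde a,\tilde b\in\mm_SS[[x]]$. By~\eqref{eq:CR}, the fibres of $\pi_2$ and $\varpi_2$ both have local ring $k[[x,y]]/(x^q,y^2)$ at $P$. The linear parts of the four equations of $\cR$ in~\eqref{eq:CR} are those of $s_1,\dots,s_4$. So, by~\eqref{eq:hyp}, these elements extend to a regular system of parameters $s_1,\dots,s_m$ of $S$.

\begin{theorem}\label{thm:normal}
If~\eqref{eq:hyp} holds with $q=2$, then the completion of $\pi_2$ at $P$ and its image are as described in Theorem~\ref{thm:local}\,{\rm(II)}.
\end{theorem}

\begin{proof}
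Put $F_0=y^2+x^3$. The quotient of $k[[x,y]]$ by the ideal $I=(x^2,y^2)$ generated by $F_0$ and its partial derivatives has the basis $1,x,y,xy$. We can therefore arrange that $\tilde a=\tilde b=0$. Indeed, suppose that $y^2+ay+b$ has this shape modulo $\mm_S^j$. Modulo $\mm_S^{j+1}$, the error is the sum of a combination of $1,x,y,xy$ and an element of $\mm_S^jI$. The first part is absorbed into the $s_i$. The second is removed by a unit and an automorphism that are trivial modulo $\mm_S^j$. The process converges.

Now~\eqref{eq:CR} reads
$$
s_1=s_2x,\qquad s_3=x^2+s_2y,\qquad s_4=y^2+s_2xy.
$$
With $u=s_2$, this is the stated map. The ring $\widehat\cO_{\cC,P}$ is free of rank $4$ over $k[[s_2,\dots,s_m]]$. The element $s_1$ generates the extension of fraction fields, since $x=s_1/s_2$ and $y=(s_3+x^2)/s_2$. Substitution shows that $s_1$ satisfies the monic quartic equation~\eqref{eq:Delta}. This is thus its minimal polynomial, and it defines the image.
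\end{proof}

\subsection{General plane sections}

\begin{theorem}\label{thm:plane}
Assume~\eqref{eq:hyp}, and let $\Lambda$ be a general plane through $[f]$. Then $\CL$ is formally isomorphic at $P$ to $y^2+x^{q+1}=0$, and this germ is mapped birationally onto a branch of type $\Theta_q$. The image of the completion of $\pi_2$ at $P$ is a hypersurface of multiplicity $2q$, and its scheme-theoretic intersection with $\Lambda$ is this branch.
\end{theorem}

\begin{proof}
The functions $s_1,s_2$ are coordinates on $\Lambda$, and there we have
$$
s_3\equiv\alpha_1s_1+\alpha_2s_2,\qquad s_4\equiv\beta_1s_1+\beta_2s_2 \mod (s_1,s_2)^2,
$$
where $(\alpha_1,\alpha_2,\beta_1,\beta_2)\in k^4$ is general. We solve the three equations~\eqref{eq:CR} of $\CL$ in turn, using~\eqref{eq:ab}.

The equation $a=0$ gives $s_1=s_2\xi$, where $\xi\in k[[x,s_2]]$ and $\xi\equiv x\bmod x^2$. After this substitution every element of $\mm_S$ is divisible by $s_2$. We have $a'=s_2+x^2\tilde a'$ and $b'=x^q+s_3+x^2\tilde b'$. So the other two equations become
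$$
x^q=s_2w,\qquad y^2=x^{q+1}+s_2w_1,
$$
where, modulo $(x^2,s_2)$,
$$
w\equiv\alpha_2+\alpha_1x+y,\qquad w_1\equiv\beta_2+(\beta_1+\alpha_2)x.
$$
As $\alpha_2\ne0$, the first of them expresses $s_2=x^q/w$ as a power series in $(x,y)$ divisible by $x^2$. The two congruences then hold modulo $x^2$ in $k[[x,y]]$, and $\CL$ is the plane curve
\begin{equation}\label{eq:CL}
y^2=x^qh,\qquad h\equiv\frac{\beta_2+\beta_1x+xy}{\alpha_2+\alpha_1x+y}\mod x^2.
\end{equation}
Put $\theta:=\sqrt{\beta_2/\alpha_2}$ and $y_1:=y+\theta x^{q/2}$. The equation becomes $y_1^2=x^qh_1$, where $h_1=h+\theta^2$ vanishes at the origin. The restriction of $h_1$ to $y_1=0$ has linear term $(\mu/\alpha_2)x$, where
$$
\mu:=\begin{cases}\beta_1+\alpha_1\theta^2+\theta^3&\text{if }q=2,\\ \beta_1+\alpha_1\theta^2&\text{if }q>2.\end{cases}
$$
Since $\Lambda$ is general, $\mu\ne0$. Lemma~\ref{lem:Aq} now gives the first assertion.

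The function $t:=y_1/x^{q/2}$ satisfies $t^2=h_1$, and this equation can be solved for $x$ as a power series of order $2$ in $t$. So the normalization of $O:=\widehat\cO_{\CL,P}$ is $k[[t]]=k[[x]]\oplus k[[x]]\,t$, and
$$
O=k[[x]]\oplus k[[x]]\,y=k[[x]]\oplus k[[x]]\,x^{q/2}t.
$$
Because $w\equiv\alpha_2+\alpha_1x+y$ modulo $x^2O$, the elements $1,w$ form a basis of $O$ over $k[[x]]$. Multiplying by the unit $w^{-1}$, we see that $1,w^{-1}$ is a basis too. As $s_2=x^qw^{-1}$, it follows that
$$
k[[x]]+k[[x]]\,s_2=k[[x]]+x^qO=k[[x]]\oplus k[[x]]\,x^{3q/2}t.
$$
The right side is a ring, with semigroup $\langle2,3q+1\rangle$. It therefore equals $k[[x,s_2]]=k[[\xi,s_2]]$. This ring is the blow-up of the image $k[[s_2,s_2\xi]]$ of $\widehat\cO_{\Lambda,[f]}$, and $\ord s_2=2q$. Hence the map is birational, and its image is of type $\Theta_q$.

Finally, choose a regular system of parameters $s_1,s_2,t_3,\dots,t_m$ of $S$ such that $\Lambda$ is given by $t_3=\dots=t_m=0$. We have $\dim_kO/s_2O=2q$. So the regular ring $\widehat\cO_{\cC,P}$ is free of rank $2q$ over $k[[s_2,t_3,\dots,t_m]]$. Let $\Delta\in S$ be the characteristic polynomial of $s_1$ on this module. Its restriction to $\Lambda$ is the characteristic polynomial of $s_1$ on $O$, which by birationality is the irreducible equation of the branch. Hence $\Delta$ is irreducible, and it defines the image of the completion of $\pi_2$. The multiplicity of a hypersurface is that of its section by a general plane through the point, so it is $2q$.
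\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By Proposition~\ref{prop:R}, $\cR$ is an irreducible divisor. By Theorem~\ref{thm:veronese}, the index is finite. By Proposition~\ref{prop:model} and Theorem~\ref{thm:generic}, it is a power of $2$, and a general point of $\cR$ satisfies~\eqref{eq:hyp}. The assertions now follow from Theorem~\ref{thm:generic}, the discussion in \S\ref{subsec:normal}, and Theorems~\ref{thm:normal} and~\ref{thm:plane}.
\end{proof}

\begin{remark}\label{rem:modulus}
Let $q=2$. Then $y=(\theta+t)x$, and~\eqref{eq:CL} gives
$$
x=(\alpha_2/\mu)\,t^2(1+c_1t+\cdots),\qquad c_1:=\theta^2/\mu.
$$
Put $c_2:=(\alpha_1+\theta)/\mu$. Up to constant factors and modulo $t^8$, we find
$$
s_2\equiv t^4+(c_1^2+c_2)t^6+(c_1c_2+1/\mu)t^7,\qquad s_1\equiv t^6+c_1t^7.
$$
Thus, modulo $t^8$, the ring of the branch is spanned by
$$
1,\qquad t^4+(c_1^3+1/\mu)t^7,\qquad t^6+c_1t^7.
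$$
A substitution $t\mapsto t+O(t^2)$ fixes $t^4$, $t^6$ and $t^7$ modulo $t^8$. Taking rescalings of $t$ into account, we see that $(c_1^3+1/\mu)/c_1^3=1+\mu^2/\theta^6$ is an analytic invariant of the branch. It is a non-constant function of $\Lambda$.
\end{remark}

\subsection{The value of the index}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
(1) Let $g\in M$ have multiplicity $3$ at $p$. Choose coordinates $(z,x,y)$ such that $x^3$ occurs in $g$, and choose $f\in M$ with $2$-jet $Q_0+y^2$. After adding a multiple of $g$, we may assume that $x^3$ occurs in $f$. The $z_i$ have order $\ge2$ on $\Sigma_0$, so $f|_{\Sigma_0}(x,0)$ has order $3$. By~\eqref{eq:bound}, $q=2$.

(2) We first recall why $\varepsilon=\varepsilon(X)$ is even. Let $\mathbf u$ be the vector of homogeneous coordinates, normalized on an affine chart. Let $D^\alpha$ be the Hasse derivatives with respect to local coordinates on $X$, and let $V$ be the $k(X)$-span of $\mathbf u$ and the first derivatives $D_i\mathbf u$. Then $\varepsilon$ is the least $|\alpha|$ with $D^\alpha\mathbf u\notin V$. Suppose that $\varepsilon$ is odd. Then $\varepsilon>2$, so $V$ is stable under every $D_i$. Any $D^\alpha$ with $|\alpha|=\varepsilon$ has some odd $\alpha_i$, and thus equals $D_iD^\beta$ with $|\beta|=\varepsilon-1$. Hence $D^\alpha\mathbf u\in V$, a contradiction.

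Let $p$ be general. Take affine linear coordinates on $\PP^r$ centred at $p$, of which the first $n$, denoted $(z,x,y)$, are local coordinates on $X$, while the others vanish on the embedded tangent space. The latter have order $\ge\varepsilon$ on $X$, and one of them, say $g$, has order exactly $\varepsilon$. After a linear change of $(z,x,y)$, we may assume that $x^\varepsilon$ occurs in $g$. For the quadric $f=Q_0+y^2+xg$, the $z_i$ have order $\ge\varepsilon$ on $\Sigma_0$. So $f|_{\Sigma_0}(x,0)$ has order $\varepsilon+1$, and $q\le\varepsilon$ by~\eqref{eq:bound}.

For the reverse inequality we may assume $\varepsilon\ge4$. Let $(p,[f])\in\cR$ be general. In the coordinates above, $f$ is congruent modulo $\mm_p^\varepsilon$ to a quadratic form of corank one. Hence the quotient of $\cO_{X,p}$ by $f$, its partial derivatives and $\mm_p^{\varepsilon-1}$ is isomorphic to $k[x,y]/((y^2)+(x,y)^{\varepsilon-1})$. By Theorem~\ref{thm:generic}, it is also isomorphic to $k[x,y]/((x^q,y^2)+(x,y)^{\varepsilon-1})$. Comparing lengths gives $q\ge\varepsilon-1$, and so $q\ge\varepsilon$ by parity.

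(3) The system $|\cO_X(2)|$ on a hypersurface is cut out by quadrics, so (2) applies. Put $e=2^\nu$, write $X$ as $1+\sum u_i^{e+1}=0$, and put $v_i=u_i-c_i$ at a point $c\in X$. On $X$ we have
$$
\sum c_i^ev_i=\Bigl(\sum c_i^{1/e}v_i\Bigr)^{e}+\sum v_i^{e+1}.
$$
The left side is the equation of the tangent hyperplane. For general $c$, it is not proportional to $\sum c_i^{1/e}v_i$. Therefore $\varepsilon(X)=e$.
\end{proof}

\subsection{The case of a power of a very ample line bundle}
We work under the hypotheses of Theorem~\ref{thm:global}. Then $M$ is $2$-jet spanned, and $(X,\cL)\not\cong(\PP^n,\cO(2))$.

\begin{lemma}\label{lem:B}
The set
$$
\cB:=\{\,(p,p',[f])\mid p\ne p',\ (p,[f])\in\cR,\ (p',[f])\in\cC\,\}
$$
has dimension at most $m-3$.
\end{lemma}

\begin{proof}
For $p\neq p'$, let $V\subset M$ be the space of sections singular at both points. Call the pair \emph{good} if some $f\in V$ has $(p,[f])\notin\cR$. The fibre of $\cB$ over the pair has dimension at most $m-\operatorname{codim}V$, and one less if the pair is good.

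Let $l_0$ be a linear form that vanishes at $p'$ but not at $p$. We can choose linear forms $l_1,\dots,l_n$ that vanish at $p$ and give local coordinates on $X$ there, in such a way that $l_1,\dots,l_{n-1}$ vanish at $p'$. Put $G:=l_1l_2+\dots+l_{n-1}l_n$.

Let $d\ge3$. The multiples of $l_0^2$ are singular at $p'$ and have arbitrary $1$-jets at $p$, so $\operatorname{codim}V=2n+2$. The section $l_0^{d-2}G$ shows that every pair is good. Hence $\dim\cB\le2n+m-(2n+2)-1=m-3$.

Let $d=2$, and write $\TT_p$ for the embedded tangent space at $p$. The products $l_0l$ with $l(p')=0$ are singular at $p'$. They give all $1$-jets at $p$ if $p'\notin\TT_p$, and a hyperplane of $1$-jets otherwise. By symmetry, $\operatorname{codim}V=2n+2$ unless both $p'\in\TT_p$ and $p\in\TT_{p'}$, and $\operatorname{codim}V\ge2n+1$ in all cases. Since $X$ is not linear, the pairs with $p'\in\TT_p$ form a set of dimension at most $2n-1$. We bound the part of $\cB$ over each of four sets of pairs.
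\begin{itemize}
\item[(a)] $p'\notin\TT_p$. We can take $l_n(p')=0$, so $G\in V$ and the pair is good. The bound is $2n+m-(2n+2)-1=m-3$.
\item[(b)] $p'\in\TT_p$ and $p\notin\TT_{p'}$. The bound is $(2n-1)+m-(2n+2)=m-3$.
\item[(c)] $p'\in\TT_p$, $p\in\TT_{p'}$ and $\TT_p\ne\TT_{p'}$. We can take for $l_{n-1}$ a form that vanishes on $\TT_{p'}$ but not on $\TT_p$. Then $G\in V$ and the pair is good. The bound is $(2n-1)+m-(2n+1)-1=m-3$.
\item[(d)] $\TT_p=\TT_{p'}$. The Gauss map of a smooth non-linear projective variety is finite in any characteristic~\cite[Ch.~I, Corollary~2.8]{Zak}. So these pairs form a set of dimension at most $n$, and the bound is $n+m-(2n+1)\le m-3$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
The last assertion follows from Theorem~\ref{thm:index}(1).

On $\cC\setminus\cR$ the map $\pi_2$ is unramified, and its differential has image $H_p$. Any three distinct points of $X$ impose independent conditions on $M$. Therefore the pairs of distinct points of $\cC\setminus\cR$ with a common image form a smooth scheme $\cC_2$ of pure dimension $m-2$, unramified over $\PM$. The analogous triples form a set of dimension at most $m-3$. It follows that $\pi_2$ is birational onto the hypersurface $X^\vee$. A general plane section of $X^\vee$ is integral by Bertini's theorem.

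A general plane $\Lambda$ avoids the images of $\cB$ and of the set of triples. It is also transversal to any given unramified map from a smooth variety $W$, since the planes that meet the image of a given point of $W$ non-transversally form a set of codimension $\dim W+1$. Apply this to $\cC\setminus\cR$ and to $\cC_2$. We see that, outside $\varpi_2(\cR)$, the curve $\CL$ is smooth and $X^\vee\cap\Lambda$ has only ordinary nodes.

Since $\Lambda$ avoids the image of $\cB$, each point of $\Lambda\cap\varpi_2(\cR)$ has a single preimage in $\cC$. Consider the variety
$$
I:=\{\,(P,\Lambda)\mid P\in\cR,\ \varpi_2(P)\in\Lambda\,\}.
$$
It is irreducible of dimension $3(m-2)$, which is the dimension of the Grassmannian of planes. Let $I_0$ be the set of pairs for which $\CL$ is unibranched with $\delta$-invariant $q/2$ at $P$, and $X^\vee\cap\Lambda$ is unibranched of type $\Theta_q$ at $\varpi_2(P)$. This set is constructible, because a resolution of a geometric generic member of a family of curves spreads out over an open set after a finite base change. It is dense by Lemma~\ref{lem:B} and Theorems~\ref{thm:local} and~\ref{thm:plane}. So $I\setminus I_0$ does not dominate the Grassmannian, and the theorem follows.
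\end{proof}

The next example shows that no condition on the jets at a single point can replace the hypothesis of Theorem~\ref{thm:global}, even for embeddings.

\begin{example}\label{ex:abelian}
Fix $j\ge3$. Let $X=E_1\times E_2$, where $E_1$ is an ordinary and $E_2$ a supersingular elliptic curve. Let $\partial_i$ be a non-zero invariant vector field on $E_i$, so that $\partial_2^2=0$. Let $\sigma$ be the translation by the point of order $2$ of $E_1$. Let $\cA$ be the pull-back of a sufficiently high power of an ample line bundle on $X/\langle\sigma\rangle$, and put $\cL=\cA^{\otimes2}$.

The transition functions of $\cL$ are squares, so $\partial_1$ and $\partial_2$ act on its sections. The operator $T:=1+\partial_1\partial_2$ is an involution that commutes with $\sigma^*$. Put
$$
M:=\{\,g+\sigma^*Tg\mid g\in H^0(X,\cL)\,\}.
$$
Every $f\in M$ satisfies $\sigma^*f=Tf$. The $j$-jets of $f$ at two points in different $\sigma$-orbits can be prescribed independently: take $g$ with these jets, and vanishing to high order at the two translated points. Moreover, $f(\sigma p)=f(p)+\partial_1\partial_2f(p)$, so $M$ also separates $p$ from $\sigma p$. Thus $|M|$ is very ample and $j$-jet spanned.

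On a surface, $(p,[f])\in\cR$ if and only if $f\in(x^2,y^2)\cL_p$, where $x,y$ are local coordinates at $p$. This submodule is stable under $T$. Hence $(p,[f])\in\cR$ implies $(\sigma p,[f])\in\cR$. The map $\pi_2$ is birational onto $X^\vee$, because the tangent space $H_p$ of $X^\vee$ at a general point determines $p$. So a general plane section of $X^\vee$ has points with at least two singular branches.
\end{example}

\section{Pl\"ucker formulas}\label{sec:plucker}

We keep the hypotheses of Theorem~\ref{thm:global}. Put $\lambda:=c_1(\cL)$ and
$$
N:=\int_Xc_n(\cJ),\qquad N_1:=\int_X\lambda\,c_{n-1}(\cJ),\qquad
\rho:=\frac n2N+\int_X\Bigl(K_X+\frac n2\lambda\Bigr)c_{n-1}(\cJ).
$$
The number $\rho$ is the degree of $\cR$ considered in~\cite[\S7]{Sh2}, where it is shown to be divisible by $4$.

\begin{theorem}\label{thm:plucker}
A general plane section of $X^\vee$ has degree $N$. The number $\kappa$ of its points of type $\Theta_q$ and the number $\tau$ of its nodes are given by
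$$
\kappa=\frac{\rho}{2q},\qquad N(N-1)=N_1+2\tau+4q(q+1)\kappa.
$$
In particular, $\rho$ is divisible by $2q$.
\end{theorem}

\begin{proof}
Let $h$ be the hyperplane class of $\PM$. Since $[\cC]=c_{n+1}(\cJ\boxtimes\cO_\PM(1))$, for a class $\alpha$ of codimension $i$ on $X$ we have
$$
\int_\cC\alpha\,h^{m-1-i}=\int_X\alpha\,c_{n-i}(\cJ).
$$
As $\pi_2$ is birational onto $X^\vee$, this gives $\deg X^\vee=N$. Together with~\eqref{eq:pf}, it gives $\int_\cR h^{m-2}=\rho$. The map $\varpi_2$ is generically injective by Lemma~\ref{lem:B}, and its inseparable degree is $2q$. So its image has degree $\rho/2q$, and this is $\kappa$.

The curve $\CL$ is the zero scheme of a regular section of $\cJ\boxtimes\cO_\Lambda(1)$ on $X\times\Lambda$. By adjunction, its canonical class is $2K_X+(n+1)\lambda+(n-2)h$, which has degree $2\rho+N_1-2N$. The map $\CL\to X^\vee\cap\Lambda$ is finite and birational. The colength of the corresponding inclusion of structure sheaves is $1$ at a node. At a point of type $\Theta_q$ it is $(2q^2+q/2)-q/2=2q^2$, by Lemma~\ref{lem:branch}. Comparing arithmetic genera, we obtain
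$$
N(N-3)=2\rho+N_1-2N+2\tau+4q^2\kappa.
$$
Substituting $\rho=2q\kappa$ completes the proof.
\end{proof}

\begin{example}
For a surface, Noether's formula and the Riemann--Roch theorem give $\rho=12\,\chi(\omega_X\otimes\cL)$. Hence $\kappa=6\,\chi(\omega_X\otimes\cL)/q$.

For plane cubics we have $N=12$, $N_1=18$ and $\rho=12$. The discriminant curve of a general net therefore has $21$ nodes and $3$ points with semigroup $\langle4,6,15\rangle$. In characteristic $0$ it has $21$ nodes and $24$ cusps.

For the quadric sections of the Fermat surface of degree $q+1$, where $q=2^\nu$, we have $\chi(\omega_X\otimes\cL)=\binom{q+2}{3}$. So there are $(q+1)(q+2)$ points of type $\Theta_q$.
\end{example}

\end{document}
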